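\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vzero}{\mathbf{0}}
\DeclareMathOperator{\Det}{\mathsf{Det}}
\DeclareMathOperator{\adj}{\mathsf{adj}}
\DeclareMathOperator{\diag}{\mathsf{diag}}
\DeclareMathOperator{\rank}{\mathsf{rank}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\dc}{\mathsf{dc}}
\DeclareMathOperator{\habp}{\mathsf{habp}}
\DeclareMathOperator{\habpw}{\mathsf{habp_w}}

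\title{Algebraic Branching Programs from Cramer's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chatterjee, Kumar and Volk proved that a homogeneous polynomial of degree $d$ with a determinantal representation of size $s$ has a homogeneous algebraic branching program (ABP) of size $O(d^5 s)$. We give a short, self-contained proof of this theorem, over every field and with the better bound $d^3 s/2$.

The program is read off from Cramer's rule, applied to at most $d$ nested submatrices. The proof needs no previously constructed ABP for the determinant, no substitution of one program into another, and no homogenization lemma. It also gives their width bound of $s-1$ for regular representations as a special case.
\end{abstract}

\section{Introduction}

\subsection{Determinantal Complexity and Algebraic Branching Programs}

Determinantal representations and algebraic branching programs (ABPs) simulate each other with polynomial overhead \cite{Val79,Ber84,MV97}. This overhead matters for the lower bounds that are currently within reach. The program of Mahajan and Vinay \cite{MV97} for the $s \times s$ determinant has $\Theta(s^3)$ vertices, so it cannot turn a quadratic ABP lower bound, such as the one for $\sum_{i=1}^n x_i^n$ in \cite{CKSV22}, into a useful lower bound on determinantal complexity. (A quadratic bound on the determinantal complexity of this polynomial over $\mathbb{C}$ was recently obtained by other means \cite{She26,KV26}.)

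Chatterjee, Kumar and Volk \cite{CKV24} showed that for homogeneous polynomials the overhead can be made to depend on the degree alone: a representation of size $s$ of a polynomial of degree $d$ yields a homogeneous ABP of size $O(d^5 s)$. When $d$ is constant, ABP lower bounds therefore carry over to determinantal complexity up to a constant factor. Earlier, Yabe \cite{Yab15} had bounded the width needed in the middle layer of an ABP by a quantity linear in $s$, but with a factor exponential in $d$ and an additive term depending on the number of variables.

\subsection{The Known Conversion}

The proof in \cite{CKV24} starts by diagonalizing the constant part of the representation and observing that its co-rank $r$ is at most $d$. It passes to a Schur complement, an $r \times r$ matrix of power series, and truncates these series. It then builds an ABP for each entry, substitutes these programs into the Mahajan--Vinay program for the $r \times r$ determinant, and homogenizes the result. A separate argument gives width $s-1$ when $r=1$.

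Ikenmeyer \cite{Ike25} restates the theorem in terms of width. He points out that it cannot be used to show that the determinant has small ABPs, because that fact is an ingredient of its proof. We are not aware of an earlier proof that avoids this ingredient.

\subsection{Our Contributions}

We give a direct proof, which also saves a factor of $d^2$.

\begin{theorem}[Informal]
\label{thm:intro}
Over any field, a determinantal representation of size $s$ of a homogeneous polynomial of degree $d \ge 2$ can be converted into a homogeneous ABP of size at most $d^3 s/2$.
\end{theorem}

The precise version is Theorem~\ref{thm:main}, and Section~\ref{sec:main} contains its entire proof. Section~\ref{sec:regular} derives the width bound for $r=1$ from the same construction.

The idea is as follows. For a matrix of the form $I-Y$, Cramer's rule expresses the cofactors of the leading submatrices in terms of one another, with entries of $Y$ as multipliers. Such a recurrence is already a branching program. A normalized representation lacks only $r$ of the diagonal ones needed for this form. We insert them, and use an auxiliary variable to pick out the terms of the determinant that avoid them. Finally, after dividing by the leading minor of order $s-r$, we can start the recurrence at that minor. Only $r$ submatrices remain, which is why the size is linear in $s$.

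Several of these ideas come from earlier work. The normal form, the bound $r \le d$, and the observation that dividing by this minor preserves the lowest homogeneous component are from \cite{CKV24}. Recursion over nested principal submatrices underlies the algorithms of Samuelson \cite{Sam42}, Berkowitz \cite{Ber84} and Chistov \cite{Chi85}; see the survey \cite{Rot01}. The closest construction is Ikenmeyer's ABP for the coefficients of the characteristic polynomial \cite{Ike25}, whose vertices compute partial derivatives of these coefficients. When $r=s$ our vertices compute such derivatives too, and we claim no novelty in that case. Solving a linear system of power series by matrix powers is standard in the theory of weighted automata \cite{Sch61}. Our contribution is to run the cofactor recurrence on the last $r$ submatrices of the representation itself, which makes the remaining steps of \cite{CKV24} unnecessary.

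\section{Preliminaries}

Throughout, $\F$ is an arbitrary field and $\vx=(x_1,\ldots,x_n)$. A \emph{linear form} is a homogeneous linear function of $\vx$, possibly zero. We write $\Hom_e(h)$ for the degree-$e$ homogeneous component of a power series $h \in \F[[\vx]]$, and apply this to vectors entrywise. We write $[y^t]\,h$ for the coefficient of $y^t$ in $h \in \F[[\vx]][y]$.

\subsection{Determinantal Complexity}

\begin{definition}
An $s \times s$ matrix $M$ of polynomials of degree at most one is a \emph{determinantal representation} of $f=\Det(M)$. Its \emph{size} is $s$ and its \emph{co-rank} is $s-\rank M(\vzero)$. It is \emph{regular} if its co-rank is $1$. The least size of a representation of $f$ is denoted $\dc(f)$.
\end{definition}

The \emph{adjugate} $\adj(A)$ of a square matrix $A$ has as its $(i,k)$ entry $(-1)^{i+k}$ times the determinant of $A$ with row $k$ and column $i$ deleted. The empty matrix has determinant $1$. By \emph{Cramer's rule} we mean the identity $A \cdot \adj(A) = \Det(A) \cdot I$, which holds over every commutative ring.

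\subsection{ABP Complexity}

We measure ABPs as in \cite{CKV24}.

\begin{definition}
A \emph{homogeneous ABP} for a homogeneous polynomial $f$ of degree $d \ge 2$ is an expression
\[
f = \vb^T M_1 \cdots M_{d-2}\, \vu
\]
in which $\vb$ and $\vu$ are vectors of lengths $w_0$ and $w_{d-2}$, each $M_i$ is a $w_{i-1} \times w_i$ matrix, and all entries are linear forms. Its \emph{width} is $\max_i w_i$ and its \emph{size} is $\sum_i w_i$. The least width and the least size of such an expression are denoted $\habpw(f)$ and $\habp(f)$.
\end{definition}

In graph terms, the size counts the vertices other than the source and the sink. A polynomial of degree at most one is computed by a single edge, so we only consider $d \ge 2$.

\section{Algebraic Branching Programs from Cofactors}
\label{sec:main}

In this section we prove the main theorem.

\begin{theorem}
\label{thm:main}
Let $f \in \F[\vx]$ be homogeneous of degree $d \ge 2$, and let $M$ be a determinantal representation of $f$ of size $s$ and co-rank $r$. Then $1 \le r \le d$ and $\habpw(f) \le \binom{r+1}{2} s$. In particular,
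\[
\habp(f) \le (d-1)\binom{d+1}{2} s \le \frac{d^3 s}{2}.
\]
\end{theorem}

Put $m=s-r$ and let $y$ be a new variable. We first replace $M$ by a matrix whose constant part is the identity.

\begin{claim}
\label{cl:normal}
We have $1 \le r \le d$. Moreover, $f=[y^r]\Det(I-Y)$ for an $s \times s$ matrix $Y$ whose entries are linear forms in the first $m$ rows, and $y$ times linear forms in the last $r$ rows.
\end{claim}

\begin{proof}
Since $f(\vzero)=0$, we have $r \ge 1$. By row and column operations we may assume that $M=\diag(I_m,0_r)-X$, where $X$ is a matrix of linear forms. These operations multiply the determinant by a nonzero scalar, which we undo by rescaling the last row. The last $r$ rows of $M$ now consist of linear forms, so $d \ge r$.

Let $Y$ be $X$ with its last $r$ rows multiplied by $y$. If $R_i$ is the $i$-th row of $M$, then the $i$-th row of $I-Y$ is $R_i$ for $i \le m$, and $\ve_i^T+yR_i$ for $i>m$. As the determinant is linear in each row, the coefficient of $y^r$ is $\Det(M)=f$.
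\end{proof}

Let $Y_k$ be the top-left $k \times k$ submatrix of $Y$, and let $g=\Det(I-Y_m)$. This polynomial does not involve $y$ and has constant term $1$, so it is invertible in $\F[[\vx]]$. Define elements of $\F[[\vx]][y]$ by
\[
q_k=\frac{\Det(I-Y_k)}{g} \quad (m \le k \le s),
\qquad
a_{k,i}=\frac{\adj(I-Y_k)_{i,k}}{g} \quad (m<k \le s,\ 1 \le i \le k).
\]
By the definition of the adjugate, $a_{k,k}=q_{k-1}$. Also, $a_{k,i}$ has degree less than $k-m$ in $y$, since it comes from a minor of the first $k-1$ rows of $I-Y$.

\begin{lemma}
\label{lem:cramer}
The following identities hold.
\begin{align}
a_{k,i} &= \sum_{j \le k} Y_{i,j}\, a_{k,j} && (m<k \le s,\ i<k), \label{eq:a}\\
q_k &= 1-\sum_{m<h \le k}\ \sum_{j \le h} Y_{h,j}\, a_{h,j} && (m \le k \le s). \label{eq:q}
\end{align}
\end{lemma}

\begin{proof}
The last column of Cramer's rule for $I-Y_k$, divided by $g$, reads
\[
(I-Y_k)\,(a_{k,1},\ldots,a_{k,k})^T=(0,\ldots,0,q_k)^T.
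\]
Its first $k-1$ rows are \eqref{eq:a}. Its last row is $q_k=q_{k-1}-\sum_{j \le k} Y_{k,j}\,a_{k,j}$, which gives \eqref{eq:q} by induction from $q_m=1$.
\end{proof}

It remains to read these identities as a program.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\vv$ be the vector of all the coefficients $[y^t]\,a_{k,i} \in \F[[\vx]]$, for $m<k \le s$, $1 \le i \le k$ and $0 \le t<k-m$. Its length is
\[
w=\sum_{k=m+1}^{s} k(k-m) \le \binom{r+1}{2}s.
\]
Every entry of $Y$ is a linear form or $y$ times a linear form. So the coefficient of any power of $y$ in a product $Y_{i,j}\,a_{k,j}$ is a linear form (possibly zero) times an entry of $\vv$. Compare coefficients of powers of $y$ in \eqref{eq:a} for the $a_{k,i}$ with $i<k$, and in \eqref{eq:q} for $a_{k,k}=q_{k-1}$ and for $q_s$. Since $r \ge 1$ and $[y^r]\,q_s=f/g$, we obtain
\[
\vv=\vc+T\vv \qquad\text{and}\qquad f/g=\vb^T\vv,
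\]
where $\vc \in \F^w$, and the $w \times w$ matrix $T$ and the vector $\vb$ consist of linear forms.

The first equation gives $\Hom_e(\vv)=T^e\vc$, by induction on $e$. Since $f$ is homogeneous of degree $d$ and $1/g$ has constant term $1$, the second gives
\begin{equation}
\label{eq:abp}
f=\Hom_d(f/g)=\vb^T\Hom_{d-1}(\vv)=\vb^T\,T^{d-2}\,(T\vc).
\end{equation}
This is a homogeneous ABP of width $w$ and size $(d-1)w$.
\end{proof}

The case $r=s$ needed no separate treatment. In particular, taking $M$ to be a matrix of distinct variables shows that the determinant has ABPs of polynomial size.

\section{Regular Determinantal Representations}
\label{sec:regular}

Theorem~\ref{thm:main} gives size $O(r^2 d s)$ for co-rank $r$, improving on the bound $O(r^3d^2s)$ of \cite[Theorem~5.6]{CKV24}. Removing one redundant vertex from each layer also recovers \cite[Theorem~3.1]{CKV24} exactly.

\begin{theorem}
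\label{thm:regular}
Under the hypotheses of Theorem~\ref{thm:main}, $\habpw(f) \le \binom{r+1}{2}s-1$. In particular, if $M$ is regular then $\habpw(f) \le s-1$.
\end{theorem}

\begin{proof}
One entry of $\vv$ is $a_{m+1,m+1}=q_m=1$. The sum in \eqref{eq:q} is empty for $k=m$, so the corresponding row of $T$ is zero. Hence $T^e\vc$ vanishes in this coordinate for every $e \ge 1$, and \eqref{eq:abp} remains true when the coordinate is deleted from $\vb$, from $T\vc$, and from the rows and columns of $T$.
\end{proof}

\section{Open Problems}

Two questions arise from the proof.

\begin{enumerate}
\item Is $\habp(f)=O(d^2 \cdot \dc(f))$ for every homogeneous $f$ of degree $d$? Our construction spends a factor of order $r$ on keeping track of the degree in $y$. The $d \times d$ determinant has determinantal complexity $d$, so a bound of $o(d^2) \cdot \dc(f)$ would give it ABPs of size $o(d^3)$, smaller than those of \cite{MV97,Ike25}.
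\item Does Theorem~\ref{thm:intro} hold over every commutative ring? Ikenmeyer \cite{Ike25} notes that the conversion is known only over fields. Our proof uses the field only to diagonalize $M(\vzero)$ in Claim~\ref{cl:normal}.
\end{enumerate}

\end{document}
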